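\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[Long averages and close pairs]{On Montgomery's pair correlation conjecture:\\ long averages and close pairs of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we give a short proof of the bounds of Carneiro, Chandee, Chirre, and Milinovich for the integral of Montgomery's function $F(\alpha,T)$ over long intervals, in the sharper form due to Carneiro, Milinovich, and Ramos. The proof rests on the fact that such an integral depends, up to a bounded error, only on very close pairs of zeros. The same argument applies to Selberg's integral for primes in short intervals, where it removes the loss caused by the sunrise approximations.
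\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\gamma,\gamma'$ denote ordinates of non-trivial zeros of the Riemann zeta-function, always counted with multiplicity, and let $w(u)=4/(4+u^2)$. Montgomery's form factor \cite{M} is
\[
F(\alpha)=F(\alpha,T):=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\,w(\gamma-\gamma').
\]
It is even, and it is non-negative because $w$ is positive definite. Under the Riemann hypothesis (RH), the work of Montgomery \cite{M} and of Goldston and Montgomery \cite[Lemma 8]{GM} gives
\begin{equation}\label{Mont}
F(\alpha,T)=\big(1+o(1)\big)\,T^{-2|\alpha|}\log T+|\alpha|+o(1),\quad\text{as } T\to\infty,
\end{equation}
uniformly for $|\alpha|\le1$. Beyond this range $F$ is expected to be close to $1$. Goldston \cite{G} showed, under RH, that the pair correlation conjecture holds if and only if $\int_b^{b+\ell}F(\alpha,T)\,\d\alpha\sim\ell$ for all fixed $b\ge1$ and $\ell>0$.

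\subsection{Bounds from Fourier optimization}
Let $\mathcal A$ consist of the even, continuous, integrable functions $g\ge0$ with $\widehat g(\alpha)\le0$ for $|\alpha|\ge1$, and put
\[
\rho(g):=\widehat g(0)+\int_{-1}^1\widehat g(\alpha)\,|\alpha|\,\d\alpha,
\qquad c_0:=\min_{x\in\R}\frac{\sin x}{x}=-0.21723\ldots.
\]
Improving on Goldston \cite{G2} and Goldston and Gonek \cite{GG}, Carneiro, Chandee, Chirre, and Milinovich \cite[Theorem 1]{CCCM} proved the following under RH. Given $b\ge1$ and $\varepsilon>0$, for every sufficiently large $\ell$ one has
\begin{equation}\label{target}
({\bf C}^--\varepsilon)\,\ell+o(1)\le\int_b^{b+\ell}F(\alpha,T)\,\d\alpha\le({\bf C}^++\varepsilon)\,\ell+o(1),\quad\text{as }T\to\infty.
\end{equation}
Their constants are
\[
{\bf C}^+:=\inf_{\substack{0\ne g\in\mathcal A\\ {\rm supp}(\widehat g)\ \text{compact}}}\frac{\rho(g)}{\min_\alpha|P_{\widehat g}(\alpha)|},
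\qquad
{\bf C}^-:=\sup_{\substack{g\in\mathcal A\\ g(0)>0}}\frac{g(0)+c_0\big(\rho(g)-g(0)\big)}{K(g)},
\]
where $P_{\widehat g}(\alpha):=\sum_{n\in\Z}\widehat g(\alpha+n)$ and $K(g):=\lim_{m\to\infty}\max_\alpha\sum_{n=0}^m\widehat g(\alpha+n)$. A computer search gave ${\bf C}^->0.9278$ and ${\bf C}^+<1.3302$.

Later, Carneiro, Milinovich, and Ramos \cite[Theorem 1]{CMR} found a shorter argument, which replaces ${\bf C}^+$ by
\[
{\bf C}:=\inf\big\{\rho(g)\,:\,g\in\mathcal A,\ g(0)=1\big\}
\]
and ${\bf C}^-$ by $1+c_0({\bf C}-1)$. This is the simplest earlier proof that we know of, and it is the one extended to general sequences in \cite{DIR}. Note that $0\le{\bf C}\le4/3$, since $|\widehat g|\le\widehat g(0)$ forces $\rho(g)\ge0$, while $g(x)=(\sin\pi x/\pi x)^2$ has $\rho(g)=4/3$.

\subsection{Summary of results}

\subsubsection{The integral of $F(\alpha)$ over long intervals}
Our main purpose is to give a simpler proof of \eqref{target}. We obtain it with the constants of \cite{CMR}, and with a range of $T$ that does not depend on the interval.

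\begin{theorem}\label{main}
Assume RH and let $\varepsilon>0$. There are $T_0$ and $\ell_0$, depending only on $\varepsilon$, such that for all $T\ge T_0$ and $b\ge1$ we have
\begin{equation}\label{mainineq}
\big(1+c_0({\bf C}-1)-\varepsilon\big)\,\ell\le\int_b^{b+\ell}F(\alpha,T)\,\d\alpha\le({\bf C}+\varepsilon)\,\ell.
\end{equation}
Here the upper bound holds for $\ell\ge\ell_0$ and the lower bound for $\ell\ge b\,\ell_0$.
\end{theorem}

\begin{corollary}\label{cor}
Assume RH and let $b\ge1$. Then \eqref{target} holds. Moreover, for large $\ell$ and $T$,
\[
0.9288\,\ell\le\int_b^{b+\ell}F(\alpha,T)\,\d\alpha\le1.3276\,\ell.
\]
\end{corollary}

These two numbers can be checked by hand. With the computer-assisted estimate ${\bf C}<1.3208$ of \cite{CMR}, they become $0.9303$ and $1.3208$, as in that paper.

\smallskip

Let us describe the simplification. Both earlier proofs build an approximation to the interval out of the test function $\widehat g$, by summing translates in \cite{CCCM} and by convolution in \cite{CMR}. Since $\widehat g$ may change sign, the result need not be a majorant or a minorant, and it has to be repaired. In \cite{CMR} one first reduces to bandlimited $g$, then carries out separate computations with an approximate majorant and an approximate minorant, and finally controls their defects by a previously known bound for the integral of $F$ over intervals of fixed length.

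We keep $g$ and the interval apart. A general fact about measures (Lemma \ref{local}) discards all pairs of zeros except the very close ones, and $g$ serves only to count these (Lemma \ref{close}). Both bounds then follow from a single formula and the inequality $c_0\le(\sin x)/x\le1$. There is no regularization or averaging of $g$, and no preliminary estimate for $F$ outside $[-1,1]$. The only arithmetic inputs are \eqref{Mont} and the formula $N(T)\sim T\log T/(2\pi)$ for the number of ordinates in $(0,T]$.

The individual ingredients are not new. Lemma \ref{local} is Selberg's method of bandlimited majorants and minorants, familiar from the large sieve (see \cite{V}). Lemma \ref{close} is Montgomery's argument for multiple zeros \cite{M}, run in the class $\mathcal A$ as by Chirre, Gon\c{c}alves, and de Laat \cite{CGL}. Separating the diagonal in the lower bound is an idea of Goldston \cite[p.~172]{G2}, and the use of $c_0$ comes from \cite{CCCM, CMR}. We prove both lemmas in full.

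\subsubsection{Primes in short intervals}
With $\psi(x)=\sum_{n\le x}\Lambda(n)$, let
\[
J(\beta,T):=\int_1^{T^\beta}\Big(\psi\Big(x+\frac xT\Big)-\psi(x)-\frac xT\Big)^2\,\frac{\d x}{x^2}
\]
be Selberg's integral \cite{S}. The link between $J(\beta,T)$ for large $\beta$ and close pairs of zeros goes back to Gallagher and Mueller \cite{GaMu} and Mueller \cite{Mu}. Lemma \ref{local} applies to this integral directly.

\begin{theorem}\label{primes}
Assume RH and let $\varepsilon>0$. For $\beta\ge\beta_0(\varepsilon)$ and $T\ge T_0(\beta,\varepsilon)$, we have
\[
\big(1+c_0({\bf C}-1)-\varepsilon\big)\,\beta\,\frac{\log^2T}{T}\le J(\beta,T)\le({\bf C}+\varepsilon)\,\beta\,\frac{\log^2T}{T}.
\]
\end{theorem}

In \cite[Theorem 3]{CCCM}, bounds of this shape are deduced from \eqref{target} by a Tauberian lemma based on sunrise approximations, at the cost of factors $0.9028\ldots$ and $1.0736\ldots$. This leads to the constants $0.8376$ and $1.4283$, which Theorem \ref{primes} improves to $0.9288$ and $1.3276$. Theorem \ref{primes} is proved in Section \ref{SecPrimes} and is not needed for Theorem \ref{main}.

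\subsection{Notation}
We write $\widehat g(\alpha)=\int_\R e^{-2\pi i\alpha x}g(x)\,\d x$. For a finite complex measure $\nu$ we write $\widehat\nu(\alpha)=\int_\R e^{-2\pi i\alpha x}\,\d\nu(x)$, and $|\nu|$ is its total variation measure. The indicator of a set $E$ is $\chi_E$.

\section{The integral of $F(\alpha)$ over long intervals}

Let $\mu$ be the measure that, for each pair $0<\gamma,\gamma'\le T$, places the mass $\frac{2\pi}{T\log T}\,w(\gamma-\gamma')$ at the point $(\gamma'-\gamma)\frac{\log T}{2\pi}$. Then
\begin{equation}\label{mu}
\mu\ge0,\qquad\widehat\mu=F\ge0,\qquad\mu(\{0\})\ge\frac{2\pi N(T)}{T\log T}=1+o(1).
\end{equation}

\subsection{Localization}

\begin{lemma}\label{local}
Let $\nu$ be a finite complex measure on $\R$ with $\widehat\nu\ge0$. For every bounded interval $I$ and every $\delta>0$,
\[
\int_I\widehat\nu(\alpha)\,\d\alpha={\rm Re}\int_{[-\delta,\delta]}\widehat{\chi_I}\,\d\nu+O\bigg(\frac{|\nu|([-\delta,\delta])}{\delta}\bigg),
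\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Take integrable functions $\varphi^\pm$ with
\[
\varphi^-\le\chi_I\le\varphi^+,\qquad{\rm supp}\big(\widehat{\varphi^\pm}\big)\subset[-\delta,\delta],\qquad\|\varphi^\pm-\chi_I\|_1\ll1/\delta.
\]
Then $\int_I\widehat\nu$ lies between the two real numbers $\int_\R\varphi^\pm\,\widehat\nu=\int_{[-\delta,\delta]}\widehat{\varphi^\pm}\,\d\nu$. Since $\widehat{\varphi^\pm}=\widehat{\chi_I}+O(1/\delta)$ everywhere, the lemma follows.

Selberg's functions \cite{V} would serve as $\varphi^\pm$, but a crude construction is enough. By dilation we may take $\delta=1$. Let $H(u)=c\,u^{-4}\sin^4(\pi u/2)$, with $c$ chosen so that $\int_\R H=1$, and note that ${\rm supp}(\widehat H)\subset[-1,1]$. Let $r(\alpha)$ be the distance from $\alpha$ to the nearer endpoint of $I$, and put $p=(1+r)^{-2}$. Then $\|p\|_1\le4$ and
\[
\big|(\chi_I*H)(\alpha)-\chi_I(\alpha)\big|\le\int_{|u|\ge r(\alpha)}H(u)\,\d u\ll p(\alpha)\ll(p*H)(\alpha),
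\]
the last step because $p(\alpha-u)\ge p(\alpha)/4$ for $|u|\le1$. Hence $\varphi^\pm=(\chi_I\pm Bp)*H$ have the required properties if $B$ is a large absolute constant.
\end{proof}

\subsection{Close pairs}

\begin{lemma}\label{close}
Assume RH and let $\varepsilon>0$. There is $\delta>0$ such that $\mu([-\delta,\delta])\le{\bf C}+\varepsilon$ for all large $T$.
\end{lemma}

\begin{proof}
Multiplying a near-minimizer by a constant slightly above $1$, we get $g\in\mathcal A$ with $g(0)>1$ and $\rho(g)<{\bf C}+\varepsilon$. Choose $\delta$ so that $g\ge1$ on $[-\delta,\delta]$. By Fourier inversion\footnote{Every $g\in\mathcal A$ has $\widehat g\in L^1(\R)$. Indeed, $\int_\R\widehat g(\alpha)e^{-t\alpha^2}\d\alpha\to g(0)$ as $t\to0^+$, and monotone convergence applies on $|\alpha|\ge1$.} and \eqref{Mont},
\begin{equation}\label{chain}
\mu([-\delta,\delta])\le\int_\R g\,\d\mu=\int_\R\widehat g(\alpha)F(\alpha)\,\d\alpha\le\int_{-1}^1\widehat g(\alpha)F(\alpha)\,\d\alpha=\rho(g)+o(1),
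\end{equation}
as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume that $\varepsilon\le1$. By Lemma \ref{close} and \eqref{mu}, there are $\delta$ and $T_0$, depending only on $\varepsilon$, such that for $T\ge T_0$
\[
M:=\mu([-\delta,\delta])\le{\bf C}+\frac\varepsilon2\le2\qquad\text{and}\qquad m:=\mu(\{0\})\ge1-\frac\varepsilon4.
\]
Lemma \ref{local} gives
\begin{equation}\label{formula}
\int_b^{b+\ell}F(\alpha)\,\d\alpha=\int_{[-\delta,\delta]}k\,\d\mu+O(1/\delta),\qquad\text{where}\quad k(x):=\int_b^{b+\ell}\cos(2\pi\alpha x)\,\d\alpha.
\end{equation}
We have $k(0)=\ell$, and $k(x)$ differs by at most $2b$ from $\int_0^\ell\cos(2\pi\alpha x)\,\d\alpha=\ell\,\frac{\sin2\pi\ell x}{2\pi\ell x}\ge c_0\ell$. Thus
\begin{equation}\label{kernel}
\big((1-c_0)\,\chi_{\{0\}}(x)+c_0\big)\,\ell-2b\le k(x)\le\ell.
\end{equation}
Inserting this in \eqref{formula}, we obtain
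\[
\big((1-c_0)\,m+c_0M\big)\,\ell-4b-O(1/\delta)\le\int_b^{b+\ell}F(\alpha)\,\d\alpha\le M\ell+O(1/\delta).
\]
Since $-\frac14<c_0<0$, the coefficient of $\ell$ on the left is at least $1+c_0({\bf C}-1)-\varepsilon/2$. If $\ell_0$ is large in terms of $\varepsilon$, the remaining terms on each side are at most $\varepsilon\ell/2$ in size in the stated ranges. This proves \eqref{mainineq}. \qed

\subsection{Proof of Corollary \ref{cor}}

\subsubsection{Numerical values}
Let $h(t)=(1-t^2)\,\chi_{[-1/2,1/2]}(t)$, a quadratic approximation to the choice $\cos(\sqrt2\,t)$ of Montgomery and Taylor \cite{M2}. Then $g=(\widehat h)^2$ belongs to $\mathcal A$, with $\widehat g=h*h$, $g(0)=(11/12)^2$, and
\[
\rho(g)=\int h(t)^2\,\d t+\iint|s-t|\,h(s)h(t)\,\d s\,\d t=\frac{203}{240}+\Big(\frac13-\frac1{15}+\frac1{336}\Big)=\frac{937}{840}.
\]
Hence ${\bf C}\le5622/4235<1.3276$ and $1+c_0({\bf C}-1)>0.9288$.

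\subsubsection{Comparison of constants}
To deduce \eqref{target} from Theorem \ref{main}, we check that
\[
{\bf C}\le{\bf C}^+\qquad\text{and}\qquad{\bf C}^-\le1+c_0({\bf C}-1).
\]
In the definition of ${\bf C}^+$ we need only consider $g$ for which $P_{\widehat g}$ has no zero. This function is real, continuous, and periodic with mean $g(0)\ge0$. So $0<\min|P_{\widehat g}|\le g(0)$, which gives the first inequality. Next, if $g\in\mathcal A$ and $m\ge1$, the mean of $\sum_{n=0}^m\widehat g(\alpha+n)$ over $-1\le\alpha\le0$ is $\int_{-1}^m\widehat g\ge\int_\R\widehat g=g(0)$. Hence $K(g)\ge g(0)$. The numerator in the definition of ${\bf C}^-$ is at most the positive number $g(0)\big(1+c_0({\bf C}-1)\big)$, and the second inequality follows. \qed

\section{Primes in short intervals}\label{SecPrimes}

\subsection{Preliminaries}
Throughout this section we assume RH and fix $0<\varepsilon\le1$. We use three more classical facts. The first is the bound $N(t+1)-N(t)\ll\log(t+2)$. The second is the explicit formula
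\begin{equation}\label{explicit}
\psi(x)=x-\sum_{|\gamma|\le Z}\frac{x^{1/2+i\gamma}}{1/2+i\gamma}+O\bigg(\frac{x\log^2(xZ)}{Z}+\log x\bigg)\qquad(x,Z\ge2).
\end{equation}
For these, see \cite[Chapters 15 and 17]{D}. The third is Selberg's estimate $J(2,T)\ll T^{-1}\log^2T$ from \cite{S}.

Given $\delta>0$, call $\gamma,\gamma'$ \emph{close} if $|\gamma-\gamma'|\le2\pi\delta/\log T$. Let $n(\gamma)$ be the number of $\gamma'$ close to $\gamma$, including $\gamma$ itself. We need a version of Lemma \ref{close} for zeros in a window.

\begin{lemma}\label{window}
There is $\delta=\delta(\varepsilon)>0$ such that, as $T\to\infty$,
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{uT<\gamma\le vT}n(\gamma)\le\big({\bf C}+\varepsilon+o(1)\big)(v-u)\,\frac{T\log T}{2\pi}$ for fixed $0\le u<v$;
\item[(ii)] $\displaystyle\sum_{0<\gamma\le U}n(\gamma)\ll U\log T$ uniformly for $T\le U\le T^2$.
\end{enumerate}
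\end{lemma}

\begin{proof}
Take $g$ as in the proof of Lemma \ref{close}, and $\delta$ such that $g\ge1$ on $[-2\delta,2\delta]$. For $2\le U\le T^2$, a close pair has $g\big((\gamma'-\gamma)\frac{\log U}{2\pi}\big)\ge1$ and $w(\gamma-\gamma')=1+o(1)$. Moreover, only $O(\log^2T)$ close pairs straddle a given point of $[0,T^2]$. Hence \eqref{chain} at height $U$ gives (ii), and at height $vT$ it gives (i) for $u=0$.

For $u>0$, put $U=uT$, $V=vT$, and
\[
\widetilde F(\alpha):=\frac{2\pi}{(V-U)\log U}\sum_{U<\gamma,\gamma'\le V}U^{i\alpha(\gamma-\gamma')}\,w(\gamma-\gamma')\ge0.
\]
This double sum equals the same sum over $(0,V]^2$ minus the same sum over $(0,U]^2$, up to an error
\[
\ll\sum_{0<\gamma\le U<\gamma'\le V}w(\gamma-\gamma')\ll\log^2T\sum_{0\le j,j'\le V}(1+j+j')^{-2}\ll\log^3T.
\]
Applying \eqref{Mont} to $F\big(\alpha\frac{\log U}{\log V},V\big)$ and to $F(\alpha,U)$, we find that
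\[
\widetilde F(\alpha)=\big(1+o(1)\big)\,U^{-2|\alpha|}\log U+|\alpha|+o(1)
\]
uniformly for $|\alpha|\le1$. So \eqref{chain} also holds for $\widetilde F$ and the corresponding measure, which gives (i).
\end{proof}

\subsection{Proof of Theorem \ref{primes}}
Fix $\beta>2$, take $\delta$ from Lemma \ref{window}, and let $T\to\infty$.

\medskip
\noindent{\it Step 1. Passing to the zeros.} Put
\[
a(t):=\int_1^{1+1/T}y^{-1/2+it}\,\d y,\qquad f(\alpha):=\Big(\frac T{\log T}\Big)^{1/2}\sum_{|\gamma|\le T^\beta}a(\gamma)\,T^{i\alpha\gamma}.
\]
Note that $|a(-t)|=|a(t)|\le3/|t|$ and $|a'(t)|\le T^{-2}$. Apply \eqref{explicit} with $Z=T^\beta$ at $x=T^\alpha$ and at $x+x/T$, where $2\le\alpha\le\beta$. After division by $\sqrt x$, the error term is $O_\beta(T^{-1}\log^2T)$. Therefore
\begin{equation}\label{Jf}
\frac T{\log^2T}\big(J(\beta,T)-J(2,T)\big)=\int_2^\beta|f(\alpha)+o(1)|^2\,\d\alpha,
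\end{equation}
where the $o(1)$ is uniform in $\alpha$.

\medskip
\noindent{\it Step 2. Localization.} We have $|f|^2=\widehat\nu$, where $\nu$ places the mass $\frac T{\log T}\,a(\gamma)\overline{a(\gamma')}$ at $(\gamma'-\gamma)\frac{\log T}{2\pi}$ for each pair with $|\gamma|,|\gamma'|\le T^\beta$. Let $\sigma\ge0$ be the measure obtained by keeping only the close pairs and replacing $a(\gamma')$ by $a(\gamma)$. On $[-\delta,\delta]$, the total variation of $\nu-\sigma$ is
\[
\ll\frac T{\log T}\sum_{|\gamma|\le T^\beta}\frac{n(\gamma)}{|\gamma|\,T^2}=o(1),
\]
since $n(\gamma)\ll\log|\gamma|$. Write $M=\sigma(\R)$ and $m=\sigma(\{0\})$. Lemma \ref{local} and \eqref{kernel}, with $b=2$ and $\ell=\beta-2$, give
\begin{equation}\label{fbounds}
\big((1-c_0)\,m+c_0M\big)\,\beta-O_\varepsilon(M)+o(1)\le\int_2^\beta|f(\alpha)|^2\,\d\alpha\le M\beta+O_\varepsilon(M)+o(1).
\end{equation}

\medskip
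\noindent{\it Step 3. The two masses.} By the symmetry of the zeros,
\[
m\ge\frac{2T}{\log T}\sum_{0<\gamma\le T^2}|a(\gamma)|^2\qquad\text{and}\qquad M\le\frac{2T}{\log T}\sum_{\gamma>0}|a(\gamma)|^2\,n(\gamma).
\]
Fix $Y\ge1$. Uniformly for $0\le u\le Y$,
\[
T^2|a(Tu)|^2\to W(u):=\bigg|\int_0^1e^{ius}\,\d s\bigg|^2=\Big(\frac{\sin(u/2)}{u/2}\Big)^2,\qquad\text{and}\qquad\int_0^\infty W(u)\,\d u=\pi.
\]
Partition $[0,Y]$ into short intervals and compare with Riemann sums. The formula $N(t)\sim t\log t/(2\pi)$ gives $m\ge\frac1\pi\int_0^YW+o(1)$. In the same way, Lemma \ref{window}\,(i) shows that the terms with $\gamma\le YT$ contribute at most ${\bf C}+\varepsilon+o(1)$ to the bound for $M$. The terms with $YT<\gamma\le T^2$ contribute $O(1/Y)$, by Lemma \ref{window}\,(ii) on dyadic ranges and $|a(\gamma)|\le3/\gamma$. The terms with $\gamma>T^2$ contribute $o(1)$, because $n(\gamma)\ll\log\gamma$. Since $Y$ is arbitrary,
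\[
m\ge1+o(1)\qquad\text{and}\qquad M\le{\bf C}+\varepsilon+o(1).
\]

In particular, the integral in \eqref{fbounds} is bounded as $T\to\infty$. By the Cauchy--Schwarz inequality, it differs from the one in \eqref{Jf} by $o(1)$. Using Selberg's estimate for $J(2,T)$, we conclude that for $T\ge T_0(\beta,\varepsilon)$
\[
\big(1+c_0({\bf C}-1)-\varepsilon\big)\,\beta-O_\varepsilon(1)\le\frac T{\log^2T}\,J(\beta,T)\le({\bf C}+\varepsilon)\,\beta+O_\varepsilon(1).
\]
The implied constants do not depend on $\beta$, so the theorem follows, with $2\varepsilon$ in place of $\varepsilon$. \qed

\end{document}
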